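\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\co{\mathcal O}
\def\tW{\tilde W}
\def\tS{\tilde S}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Conjugacy classes with finite Coxeter part]{A short proof of the He--Yang theorem on conjugacy classes with finite Coxeter part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a conjugacy class, possibly twisted, of an affine Weyl group, and suppose that its image in the finite Weyl group contains a Coxeter element. He and Yang proved that its shortest elements are precisely the Coxeter elements of one maximal proper parabolic subgroup stable under the twist. We give a short proof that treats all types and all twists at once. It consists of deleting letters from a Coxeter word and counting the dimension of a fixed space.
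\end{abstract}

\maketitle

\section*{Introduction}

The study of the shortest elements of a conjugacy class in a Weyl group goes back to Geck and Pfeiffer \cite{GP}. It was carried over to affine Weyl groups by He \cite{He} and by He and Nie \cite{HN}. For the classes with finite Coxeter part, He and Yang \cite{HY} determined these elements completely. Their result is Theorem \ref{main} below.

The proof in \cite{HY} has three ingredients: a classification of the relevant classes by the Kottwitz map, a representative of each class found type by type, and a theorem from \cite{HN} on reaching the shortest elements by cyclic shifts. Related results were later obtained for affine Deligne--Lusztig varieties by He, Nie and Yu \cite{HNY} and by Schremmer, Shimada and Yu \cite{SSY}. They show that twisted Coxeter elements occur at the end of the Deligne--Lusztig reduction. The argument in \cite{HNY} goes through the Chen--Zhu conjecture, and that in \cite{SSY} through the theory of length positive elements.

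In this paper we prove the theorem directly, without any of these tools. We use only the basic geometry of alcoves and two classical properties of twisted Coxeter elements of finite Weyl groups, both of which are also taken for granted in \cite{HY}. The tables and the reduction theorem are replaced by one inequality, Lemma \ref{key}.

The devices in the proof are not new. We follow \cite[\S 2]{HN} in representing conjugates by alcoves and in choosing an alcove next to a fixed point. Keeping only those reflections of a word that lie in a given reflection subgroup is familiar from Dyer's work \cite{Dy}. The bound for the fixed space of a product of reflections is the easy half of Carter's lemma \cite[Lemma 2]{Ca}. Our contribution is to combine them as in Section \ref{sec:key}.

\section{The main theorem}

\subsection{} We use the notation of \cite{HY}. Let $\Phi$ be a reduced irreducible root system with simple roots $\alpha_i$ ($i \in S_0$), Weyl group $W_0$, coroot lattice $Q^\vee$ and coweight lattice $P^\vee$. Fix a diagram automorphism $\delta$, possibly trivial, and put
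\[
W_0'=W_0 \rtimes \<\delta\>, \qquad W_a=Q^\vee \rtimes W_0, \qquad \tW'=P^\vee \rtimes W_0'.
\]
Write $\eta: \tW' \to W_0'$ for the projection. The simple reflections $s_i$ of $W_a$ are indexed by $\tS=S_0 \cup \{0\}$, and those with $i \in J \subset \tS$ generate a subgroup $W_J$, which is finite if $J \neq \tS$.

We have $\tW'=W_a \rtimes \Omega'$, where $\Omega'$ is the group of elements of length zero. It permutes $\tS$ by conjugation, and $\ell(u\tau)=\ell(u)$ for $u \in W_a$ and $\tau \in \Omega'$.

\subsection{} Let $\gamma$ be an automorphism of a Coxeter group $W$ that permutes the simple reflections. A \emph{Coxeter element} of the coset $W\gamma$ is a product $s_{i_1} \cdots s_{i_n} \gamma$ in which each $\gamma$-orbit of simple reflections is represented exactly once. A $W_a$-conjugacy class $\co \subset \tW'$ has \emph{finite Coxeter part} if $\eta(\co)$ contains a Coxeter element of $W_0 \gamma$ for some $\gamma \in \<\delta\>$. We write $\co_{\min}$ for the set of shortest elements of $\co$.

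\begin{thm}[{\cite[Theorem 1.1]{HY}}]\label{main}
Let $\tau \in \Omega'$ and let $\co \subset W_a \tau$ be a $W_a$-conjugacy class with finite Coxeter part. There is exactly one maximal proper $\tau$-stable subset $J \subset \tS$ for which $\co_{\min}$ equals the set of Coxeter elements of $W_J \tau$.
\end{thm}

\begin{rmk*}
The case of type $A$ is due to He \cite{He}.
\end{rmk*}

\subsection{}\label{alcove} The group $\tW'$ acts on $V=P^\vee \otimes \mathbb R$ by affine isometries, and $\eta(w)$ is the linear part of $w$. The \emph{root hyperplanes} are the sets $\{y \in V; \<y, \alpha\>=m\}$ with $\alpha \in \Phi$ and $m \in \mathbb Z$. The reflections in them belong to $W_a$. They cut $V$ into alcoves, and we denote the fundamental alcove by $\Delta$. The following facts are standard (see \cite[Ch.~V, \S 3 and Ch.~VI, \S 2]{Bo} and \cite{IM}).

(a) $W_a$ is simply transitive on alcoves, and each $W_a$-orbit in $V$ meets $\bar\Delta$ in exactly one point.

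(b) $\ell(w)$ is the number of root hyperplanes separating $\Delta$ from $w\Delta$. In particular, $\Omega'$ is the stabilizer of $\Delta$.

(c) $\bar\Delta$ is a simplex. Its vertices $p_i$ ($i \in \tS$) satisfy $s_j p_i=p_i$ for $j \neq i$, and $\tau p_i=p_{\tau(i)}$ for $\tau \in \Omega'$.

\subsection{}\label{cox} Here are the two classical properties of Coxeter elements that we need.

(a) \emph{A Coxeter element of $W_0 \gamma$ fixes no nonzero vector of $V$.}

This is \cite[Lemma 7.4]{Sp}. We recall the argument. Suppose that $s_{i_1} \cdots s_{i_n} \gamma$ fixes $v$. Then $v-\gamma v$ is a linear combination of the $\alpha^\vee_{i_j}$. In the basis of simple coroots, its coordinates sum to zero over each $\gamma$-orbit, so $v=\gamma v$. Now $s_{i_1} \cdots s_{i_n} v=v$, and the linear independence of the $\alpha^\vee_{i_j}$ gives $\<v, \alpha_{i_j}\>=0$ for $j=1, \dots, n$ in turn. As $v=\gamma v$, all simple roots vanish on $v$.

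(b) \emph{If $W$ is a finite Weyl group and $\gamma$ is an automorphism of its Dynkin diagram, then the Coxeter elements of $W\gamma$ are all conjugate under $W$.}

For irreducible $W$, see \cite[\S 7]{Sp} or \cite[Lemma 1.8]{Lu}. The usual reduction to that case runs as follows. We may assume that $\gamma$ permutes the irreducible factors $W_1, \dots, W_m$ cyclically. Conjugating a Coxeter element by the inverse of its $W_i$-component moves that component to the next factor. So we may assume that the element is $a\gamma$ with $a \in W_1$, and then $a\gamma^m$ is a Coxeter element of $W_1\gamma^m$. Finally, for $y \in W_1$, conjugation by $y\gamma(y) \cdots \gamma^{m-1}(y)$ replaces $a$ by $y a \gamma^m(y)^{-1}$.

\section{Existence of $J$}

\subsection{}\label{bary} From now on, $\tau$ and $\co$ are as in Theorem \ref{main}. By \S\ref{cox}(a), the map $1-\eta(w)$ is invertible for $w \in \co$. Hence each element of $\co$ has exactly one fixed point in $V$. These points form a single $W_a$-orbit.

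Let $d+1$ be the number of $\tau$-orbits on $\tS$. The maximal proper $\tau$-stable subsets of $\tS$ are the complements of these orbits. For an orbit $K$, let $b_K \in \bar\Delta$ be the barycentre of the vertices $p_i$ with $i \in K$. Different orbits give different points, and by \S\ref{alcove}(c),

(a) \emph{every element of $W_{\tS-K}\,\tau$ fixes $b_K$.}

A point of $V$ is fixed by $\tau$ if and only if its barycentric coordinates are constant on the $\tau$-orbits. Therefore

(b) \emph{the fixed points of $\tau$ form an affine space of dimension $d$.}

\begin{lem}\label{lower}
Every $w \in \co$ has length at least $d$. If $\ell(w)=d$, then $w$ is a Coxeter element of $W_{\tS-K}\,\tau$ for some $\tau$-orbit $K$.
\end{lem}

\begin{proof}
Take a reduced word for $w\tau^{-1}$. If it has no letter from an orbit $K$, then $w$ fixes $b_K$. Since $w$ has only one fixed point, the word has letters from at least $d$ of the $d+1$ orbits. If it has exactly $d$ letters, then it omits one orbit and has one letter from each of the others.
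\end{proof}

\subsection{}\label{exist} The matching upper bound is proved in Section \ref{sec:key}.

\begin{lem}\label{key}
The class $\co$ contains an element of length at most $d$.
\end{lem}

The two lemmas show that the minimal length in $\co$ is $d$, and that each element of $\co_{\min}$ is a Coxeter element of $W_J\tau$ for some maximal proper $\tau$-stable subset $J$ of $\tS$.

\section{The key lemma}\label{sec:key}

We now prove Lemma \ref{key}. Choose $w \in \co$ such that $\eta(w)=s_{i_1} \cdots s_{i_n}\gamma$ is a Coxeter element, and let $x$ be the fixed point of $w$. Since $\gamma$ permutes the simple coroots with $n$ orbits, its fixed space $V^\gamma$ has dimension $n$.

\subsection{} We first follow the word $s_{i_1} \cdots s_{i_n}$ around $x$. Let $v$ be a positive multiple of the sum of the fundamental coweights, so that $v$ is strictly dominant and $\gamma v=v$. Take it so small that every root hyperplane meeting the closed ball of radius $\|v\|$ about $x$ passes through $x$. For $0 \le j \le n$, put
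\[
u_j=s_{i_1} \cdots s_{i_j}, \qquad x_j=x+u_j v.
\]
No root vanishes on $u_j v$, so $x_j$ lies in an alcove $A_j$. We have $w x_0=x_n$, and hence $wA_0=A_n$.

For $1 \le j \le n$, let $\beta_j=u_{j-1}\alpha_{i_j}$, and let $r_j$ be the reflection in the affine hyperplane $H_j=x+\ker\beta_j$. Then
\[
\eta(r_j)=u_{j-1} s_{i_j} u_{j-1}^{-1}, \qquad r_j x=x, \qquad r_j x_{j-1}=x_j.
\]
The only roots taking opposite signs on $u_{j-1}v$ and $u_j v$ are $\pm\beta_j$. By the choice of $v$, no root hyperplane other than $H_j$ can separate $x_{j-1}$ from $x_j$. Thus $A_j=A_{j-1}$ if $H_j$ is not a root hyperplane. If it is one, then $r_j \in W_a$ and $A_j=r_j A_{j-1}$.

Let $j_1<\dots<j_k$ be the indices $j$ for which $H_j$ is a root hyperplane. Then at most $k$ root hyperplanes separate $A_0$ from $wA_0$. Writing $A_0=g\Delta$ with $g \in W_a$, we get
\[
\ell(g^{-1}wg) \le k.
\]

\subsection{} It remains to show that $k \le d$. Put
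\[
\sigma=r_{j_1} \cdots r_{j_k} w \in W_a\tau.
\]
Since $wA_0=r_{j_k} \cdots r_{j_1} A_0$, the element $\sigma$ stabilizes $A_0$. So $g^{-1}\sigma g$ lies in $W_a\tau$ and stabilizes $\Delta$, which means that $g^{-1}\sigma g=\tau$. By \S\ref{bary}(b), the fixed space of $\sigma$ has dimension $d$.

On the other hand, left multiplication by $\eta(r_j)$ deletes the $j$-th letter from any word that begins with $s_{i_1} \cdots s_{i_j}$. Applying this for $j=j_k, \dots, j_1$ in turn, we see that $\eta(\sigma)$ is obtained from $s_{i_1} \cdots s_{i_n}\gamma$ by deleting $k$ letters. The remaining $n-k$ reflections fix pointwise a subspace $U \subset V^\gamma$ of dimension at least $n-(n-k)=k$. As $\sigma x=x$, the element $\sigma$ fixes $x+U$ pointwise. Hence $k \le d$, and Lemma \ref{key} is proved. \qed

\section{Proof of the main theorem}

\subsection{} Let $w \in \co_{\min}$. By \S\ref{exist}, $w$ is a Coxeter element of $W_{\tS-K}\,\tau$ for some $\tau$-orbit $K$, and by \S\ref{bary}(a) its fixed point is $b_K \in \bar\Delta$. The fixed points of the elements of $\co$ form one $W_a$-orbit, and this orbit meets $\bar\Delta$ only once. So $K$ is the same for all $w \in \co_{\min}$. Put $J=\tS-K$.

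Conversely, by \S\ref{cox}(b), any Coxeter element of $W_J\tau$ is $W_J$-conjugate to $w$. It thus lies in $\co$, and it has length $d$. Therefore $\co_{\min}$ is the set of Coxeter elements of $W_J\tau$.

If another maximal proper $\tau$-stable subset $\tS-K'$ has this property, then $w$ also fixes $b_{K'}$, so $K'=K$. This completes the proof of Theorem \ref{main}. \qed

\begin{rmk*}
The proof also tells how to find $J$. Take any element $y \mapsto \chi+cy$ of $\co$, where $\chi \in P^\vee$ and $c \in W_0'$, and move the point $(1-c)^{-1}\chi$ into $\bar\Delta$ by $W_a$. Then $J$ indexes the walls of $\Delta$ that contain the resulting point.
\end{rmk*}

\end{document}
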